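\documentclass[a4paper,10pt,reqno]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{{\mathcal F}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Online containers and split graphs]{Online containers for graphs
  with no induced 4-cycle, with an application to split graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  A graph is split if its vertex set is the union of a clique and an
  independent set. Morris, Samotij and Saxton showed that almost all graphs
  with $n$ vertices, $m$ edges and no induced 4-cycle are nearly split if
  $n^{4/3}(\log n)^4\le m=o(n^2)$. They conjectured that almost all are
  exactly split as soon as $m\gg n^{4/3}(\log n)^{1/3}$.

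  We show that the threshold has order $(n\log n)^{4/3}$. Below a small
  multiple of this value almost none of the graphs are split, so the
  conjecture is false as it stands. Above a large multiple, and up to
  $\delta n^2$ edges, almost all of them are split. The main tool is a
  container algorithm of online type, which gathers in one pass the
  information that is usually gathered in $\log n$ rounds.
\end{abstract}

\maketitle

\section{Introduction}

A graph is \emph{split} if its vertex set is the union of a clique and an
independent set. Split graphs have no induced 4-cycle, and Pr\"omel and
Steger~\cite{PS} proved that almost every graph with no induced 4-cycle is
split. The graphs counted by their theorem are nearly all dense. To see what
happens to sparser ones, let $\F(n,m)$ be the set of graphs on
$[n]=\{1,\ldots,n\}$ that have $m$ edges and no induced 4-cycle. For small
$m$ a typical member of $\F(n,m)$ is far from split, and one would like to
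know where the change occurs.

Questions of this kind are a natural target for the method of containers,
which goes back to Kleitman and Winston~\cite{KW} and was developed for
hypergraphs by Balogh, Morris and Samotij~\cite{BMS} and by Saxton and
Thomason~\cite{ST1,ST2}. For graphs with no 4-cycle at all, the exponent in
the total count has recently been determined by Yang~\cite{Y}. The induced
problem was taken up by Morris, Samotij and Saxton~\cite{MSS}, who devised an
asymmetric container lemma for it. They proved that almost every member of
$\F(n,m)$ is far from split if $n\ll m\ll n^{4/3}(\log n)^{1/3}$, and that
almost every member can be made split by changing $o(m)$ edges if
$n^{4/3}(\log n)^4\le m=o(n^2)$. They conjectured that almost every member is
exactly split whenever
$n^{4/3}(\log n)^{1/3}\ll m\le\binom n2-\Omega(n^2)$.

In this paper we find the threshold up to a constant factor. It lies strictly
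between the two bounds of~\cite{MSS}. The idea that makes the power of the
logarithm come out right is taken from the online algorithm of Saxton and
Thomason~\cite{ST2}: an auxiliary structure is built in a single pass through
the vertices, with its degrees and co-degrees capped by thresholds that are
fixed beforehand.

\subsection{Split graphs}

Here is the main theorem. Logarithms are natural throughout.

\begin{thm}\label{thm:main}
  There are constants $c_1,c_2,\delta>0$ such that the following hold for
  all large~$n$. Let $G$ be chosen uniformly at random from $\F(n,m)$.
  \begin{itemize}
  \item[(a)] If $n\le m\le c_1(n\log n)^{4/3}$, then $G$ is split with
    probability at most $e^{-m}$.
  \item[(b)] If $c_2(n\log n)^{4/3}\le m\le\delta n^2$, then $G$ is split
    with probability at least $1-\exp(-n^{1/5})$.
  \end{itemize}
\end{thm}

Part~(a) disproves the conjecture, and part~(b) proves it for all the
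remaining $m\le\delta n^2$, apart from a window whose ends differ by a
constant factor. We do not treat $m>\delta n^2$. Nor do we decide whether $G$
is \emph{nearly} split throughout the range in which the conjecture fails.

The reason for the extra factor $\log n$ is that two kinds of structure can
coexist. On half of the vertices we can place a graph with no 4-cycle and
about $n^{4/3}(\log n)^{1/3}$ edges. Each of these edges can be chosen in
$n^{\Omega(1)}$ times as many ways as an edge of a split graph. Confining the
split graph to the other half costs only a constant factor per edge. So the
exchange is profitable until $m$ reaches the order of $(n\log n)^{4/3}$.

\subsection{Containers}

It is convenient to fix $\lambda>0$, to give a set $E$ of pairs the
\emph{weight} $\lambda^{|E|}$, and to let the weight of a family of sets be
the sum of the weights of its members. The subsets of a container $C$ then
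have weight $(1+\lambda)^{|C|}\le e^{\lambda|C|}$. The split graphs with a
given clique of order~$k$ lie, apart from that clique, in a container of
fewer than $nk$ pairs. The next theorem says that arbitrary graphs with no
induced 4-cycle do little better. As usual $\omega(G)$ is the clique number.

\begin{thm}\label{thm:weight}
  For every $\eps>0$ there is a constant $c=c(\eps)$ for which the following
  holds. Let $n\ge2$, $k\ge1$, $m\ge0$ and $0<\lambda\le1/2$, and let $E_0$
  be a set of pairs from~$[n]$. Then
  $$
  \sum_G\lambda^{e(G)-|E_0|}\le\exp\Big(\lambda nk+\eps m
  +\eps\frac{\lambda^2n^2}{\log n}+c\,(n\log n)^{4/3}\Big),
  $$
  where the sum is over all graphs $G$ on $[n]$ with no induced 4-cycle,
  $E_0\subset E(G)$, $e(G)\le m$ and $\omega(G)\le k$.
\end{thm}

The algorithm is described in~\S\ref{sec:alg} and analysed
in~\S\ref{sec:analysis}, where Theorem~\ref{thm:weight} is proved.
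Theorem~\ref{thm:main} is proved in~\S\ref{sec:split}. Standard tools aside,
the only result that we quote without proof is a theorem of Kohayakawa,
Kreuter and Steger~\cite{KKS}, which is needed just for part~(a).

\section{The algorithm}\label{sec:alg}

\subsection{General tools}

We use three simple properties of the graphs in question. The third is due to
Farber~\cite{F}.

\begin{fact}\label{fact}
  Let $G$ be a graph on $n\ge1$ vertices with no induced 4-cycle.
  \begin{itemize}
  \item[(a)] The common neighbours of two non-adjacent vertices form a
    clique.
  \item[(b)] If $K$ is a clique and $u,v\notin K$ are adjacent, then one of
    $N(u)\cap K$ and $N(v)\cap K$ contains the other.
  \item[(c)] $G$ has at most $n^2$ maximal cliques.
  \end{itemize}
\end{fact}

\begin{proof}
  A failure of (a) or (b) is an induced 4-cycle. For~(c), fix a vertex~$v$.
  The map $Q\mapsto Q\setminus\{v\}$ is injective on the maximal cliques
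  of~$G$. If $Q\setminus\{v\}$ is not maximal in $G-v$, then $v\in Q$ and
  $Q\setminus\{v\}\subset N(w)$ for some non-neighbour $w$ of~$v$. By~(a),
  $Q=\{v\}\cup(N(v)\cap N(w))$. So $G$ has at most $n-1$ more maximal cliques
  than $G-v$.
\end{proof}

We also need the container lemma of Kleitman and Winston~\cite{KW}.

\begin{lem}\label{lem:kw}
  Let $\Gamma$ be a graph on a set $C^0$ and let $\rho,z>0$. Suppose that
  every $C\subset C^0$ with $|C|>z$ spans at least $\rho|C|^2/2$ edges. Then
  there is a function $T\mapsto C(T)$, with $|C(T)|\le z$, such that every
  independent set $I$ has a subset $T$ with $I\subset T\cup C(T)$ and
  $|T|\le1+\rho^{-1}\log(1+|C^0|/z)$.
\end{lem}

\begin{proof}
  Begin with $C=C^0$ and $T=\emptyset$. While $|C|>z$, remove from $C$ the
  first vertex $v$ of maximum degree in $\Gamma[C]$. If $v\in I$, add it to
  $T$ and remove its neighbours from $C$ as well. Each addition to $T$
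  multiplies $|C|$ by at most $1-\rho$. The same final set $C$ results if
  the procedure is run with $T$ in place of~$I$.
\end{proof}

\subsection{Forced edges}\label{subsec:forced}

The algorithm deals with the edges between two sets whose interiors are
already known. The following notation is in force until the end
of~\S\ref{subsec:light}. Let $0<\eps<1$ be fixed and let $n$ be large. Let
$[n]=A\cup B$ be a partition, and let $G_A$ and $G_B$ be graphs on $A$ and
$B$ with no induced 4-cycle. Adjacency within $A$ or within $B$ always refers
to these graphs. Let $0<\lambda\le1/2$, and let $m\ge e(G_A)+e(G_B)$ satisfy
\begin{equation}\label{eqn:m}
  m=\kappa\,(n\log n)^{4/3}\quad\mbox{with }\kappa\ge9/\eps,
  \qquad\mbox{and}\qquad\lambda\le\sqrt{m\log n}\,/n\,.
\end{equation}
An \emph{extension} is a graph on $[n]$, with at most $m$ edges and no
induced 4-cycle, that induces $G_A$ and~$G_B$. Its \emph{crossing} edges are
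those between $A$ and~$B$. For a set $I$ of crossing pairs, $I(v)$ is the
neighbourhood of $v$ in~$I$. Put $b=\lceil(\log n)/\eps\rceil$ and $L=7b$.

\begin{defn}\label{defn:adm}
  Let $V\subset A$ and $X\subset B$, or the other way round. A set
  $I\subset V\times X$ is \emph{admissible towards $X$} if $|I|\le m$ and
  \begin{itemize}
  \item[(i)] $I$ contains no 4-cycle $vxv'y$ in which $v,v'$ are
    non-adjacent and $x,y$ are non-adjacent, and
  \item[(ii)] for every $x\in X$, the set $I(x)$ contains no clique of
    order~$L$.
  \end{itemize}
\end{defn}

The crossing edges of an extension always satisfy~(i). They need not
satisfy~(ii), in either direction. However, edges that violate~(ii) in both
directions can be deduced from a few others.

\begin{lem}\label{lem:forced}
  Let $E_0\subset A\times B$. There is a family $\mathcal H$ of subsets of
  $A\times B$, of weight at most $e^{2\eps m}$, such that, for every
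  extension $G$ containing $E_0$, the crossing edges of $G$ outside $E_0$ can
  be partitioned into a member of $\mathcal H$, a set admissible towards~$A$
  and a set admissible towards~$B$.
\end{lem}

\begin{proof}
  Let $G_A\cup G_B\subset G'\subset G$. Every induced 4-cycle of $G'$ has a
  diagonal in~$G$. We form the \emph{closure} of $G'$ by repeatedly taking
  the first induced 4-cycle, in some fixed order, and adding its first
  diagonal that lies in~$G$, until no induced 4-cycle remains.

  Let $G_0$ initially be the closure of $G_A\cup G_B\cup E_0$. As long as
  there is a set $T\subset E(G)\setminus E(G_0)$ such that the closure of
  $G_0\cup T$ has more than $b|T|$ edges outside~$G_0$, replace $G_0$ by this
  closure. Let $\mathcal H$ be the family of all sets of crossing edges of
  the final $G_0$ outside~$E_0$, as $G$ varies.

  The sets $T$ used have at most $m/b$ edges in all, so the sequence of these
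  sets can be chosen in at most $n^{2m/b}\le e^{2\eps m}$ ways. Given the
  sequence, $G_0$ is determined by a string of binary choices of diagonals,
  each of which adds an edge. No possible string is a proper prefix of
  another, and $\lambda\le1/2$, so the resulting sets have weight at most~1.
  This bounds the weight of~$\mathcal H$.

  Now let $R=E(G)\setminus E(G_0)$. Whenever $R$ has an edge $vx$, with
  $v\in A$ and $x\in B$, such that $v$ lies in no $L$-clique within $R(x)$,
  move that edge from $R$ to a set~$I_B$. Move edges to a set $I_A$ by the
  same rule with $A$ and $B$ exchanged. Then $I_B(x)$ contains no $L$-clique,
  as we see by considering the first of its edges to be moved. So $I_B$ is
  admissible towards~$B$, and likewise $I_A$ towards~$A$. It remains to show
  that $R$ ends up empty.

  Suppose not, and let $vx$ be any remaining edge. There are cliques
  $P\subset R(x)\setminus\{v\}$ and $Q\subset R(v)\setminus\{x\}$ of order
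  $L-1$, with $v$ adjacent to all of $P$ and $x$ adjacent to all of~$Q$.
  Suppose that $v_1x_1,\ldots,v_jx_j$ is a matching in $G_0$ between $P$
  and~$Q$. Each $vxx_iv_i$ is a 4-cycle of $G_0\cup\{vx\}$ with both
  diagonals in~$R$. So the closure of $G_0\cup\{vx\}$ has at least $j+1$ new
  edges, whence $j<b$. By K\"onig's theorem we can delete fewer than $b$
  vertices from $P\cup Q$ so that no edge of $G_0$ joins $P$ to~$Q$.

  Next let $T$ be a matching in $G$, of size~$j$, between what is left of $P$
  and~$Q$. Any two of its edges lie in a 4-cycle with no diagonal in~$G_0$.
  So the closure of $G_0\cup T$ has at least $j+\binom j2$ new edges, whence
  $j<2b$. After deleting fewer than $2b$ further vertices, we have
  $|P|,|Q|\ge4b$, and no edge of $G$ joins $P$ to~$Q$.

  Finally, choose $T\subset R$ by taking each edge independently with
  probability $1/(4b)$. With probability at least $(1-1/e)^2>1/4$, it
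  contains edges $v'x$ and $vx'$ with $v'\in P$ and $x'\in Q$. In that case
  $vv'xx'$ is a 4-cycle of $G_0\cup T$ whose diagonal $v'x'$ is not in~$G$,
  so $vx$ lies in the closure. This applies to every $vx\in R$. Hence the
  expected number of new edges in the closure exceeds
  $|R|/4=b\,\mathbb E|T|$, contrary to the choice of~$G_0$.
\end{proof}

\subsection{The online algorithm}\label{subsec:online}

We now build containers for the sets that are admissible towards $X$ and lie
in a given set $M\subset V\times X$, where $V$ and $X$ are non-empty. The
thresholds are fixed in advance by
\begin{equation}\label{eqn:thresholds}
  u=\log\Big(e+\frac{\lambda|M|}{\eps m}\Big),\quad
  D=\Big\lceil\frac{\eps m}{u|V|}\Big\rceil,\quad
  \mu=\frac{\lambda D+\log n}{\eps},\quad
  z=\frac{\eps m}{\lambda|X|}\,.
\end{equation}
Note that $u\le\log n$ and $D\le2\eps m/(u|V|)$.

The algorithm passes once through~$V$, as shown in Table~\ref{table:alg}. It
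gives each vertex $v$ a set $W_v\subset I(v)$ of at most $4D$
\emph{witnesses}, and a maximal clique $Q_v$ of~$X$. The threshold $\mu$
ensures that $|W_v\cap W_{v'}|<\mu$ for distinct $v$ and~$v'$. The clique
asked for in the last line exists. Indeed, two vertices that are each
adjacent to both members of more than $D$ of the $2D$ pairs have a pair in
common, and so they are adjacent by Fact~\ref{fact}(a).

\begin{table}[ht]
\begin{tabbing}
\quad\=\quad\=\quad\=\kill
\>{\sc Input}\quad a set $I\subset M$, admissible towards $X$\\
\>{\sc Output}\quad a set $P\subset V\times V$, and sets $W_v,Q_v\subset X$
for $v\in V$\\[4pt]
\>put $P=\emptyset$\\
\>for each $v\in V$ in turn do:\\
\>\>put $O=I(v)$\\
\>\>while $|O\cap W_{v'}|\ge\mu$ for some earlier vertex $v'$ do:\\
\>\>\>add $(v,v')$ to $P$, and replace $O$ by $O\setminus W_{v'}$\\
\>\>pick disjoint non-adjacent pairs from $O$, until there are $2D$ or none
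is left\\
\>\>let $W_v$ be the union of these pairs\\
\>\>if there are fewer than $2D$ pairs\\
\>\>\>let $Q_v$ be a maximal clique containing $O\setminus W_v$\\
\>\>otherwise\\
\>\>\>let $Q_v$ be a maximal clique containing every vertex of $X$ that is\\
\>\>\>adjacent to both members of more than $D$ of the pairs
\end{tabbing}
\caption{\label{table:alg}The choice of witnesses}
\end{table}

After this pass we treat each $x\in X$ separately. Let $C^0_x$ be the set of
$v\in M(x)$ such that $x\notin W_v$ and $x$ has at least $D$ non-neighbours
in~$W_v$. Let $\Gamma_x$ be the graph on $C^0_x$ in which two non-adjacent
vertices $v,v'$ are joined if $W_v\cap W_{v'}$ contains a non-neighbour
of~$x$. By Definition~\ref{defn:adm}(i), $I(x)\cap C^0_x$ is independent
in~$\Gamma_x$. The procedure of Lemma~\ref{lem:kw} gives a subset $T_x$ of it
and a container $C_x$ with $|C_x|\le z$. Put
$$
W=\{vy:y\in W_v\}\qquad\mbox{and}\qquad T=\{vx:v\in T_x\}\,.
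$$
These are disjoint subsets of~$I$. The \emph{fingerprint} of $I$ consists of
$W$, $T$, $P$ and the cliques~$Q_v$. It determines the container
\begin{equation}\label{eqn:C}
  C=\bigcup_{v\in V}\big(\{v\}\times Q_v\big)\ \cup
  \bigcup_{(v,v')\in P}\big(\{v\}\times W_{v'}\big)\ \cup\
  \bigcup_{x\in X}\big(C_x\times\{x\}\big).
\end{equation}
We have $I\subset W\cup T\cup C$. For if $vx\in I$, and $x$ is neither
removed from $O$ nor placed in $W_v\cup Q_v$, then $2D$ pairs were picked, at
least $D$ of them contain a non-neighbour of~$x$, and so $v\in C^0_x$.

\subsection{Comparison with earlier algorithms}

The containers of~\cite{MSS} come from repeated use of a container lemma,
with a fresh fingerprint in each of about $\log n$ rounds. Here one set of
witnesses serves for every $x$, and for every stage in the shrinking
of~$C_x$. The choice of witnesses is online in the sense of~\cite{ST2}: $W_v$
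and $Q_v$ depend only on the edges of $I$ at $v$ and at earlier vertices.

\section{Analysis of the algorithm}\label{sec:analysis}

\subsection{A single run}

Write $\omega(X)$ for the largest order of a clique in~$X$.

\begin{lem}\label{lem:run}
  Suppose that $|V||X|u^3\le\kappa n^2(\log n)^{1/3}$. Then the subsets of
  $M$ that are admissible towards $X$ have weight at most
  $\exp(\lambda|V|\omega(X)+20\eps m)$.
\end{lem}

\begin{proof}
  Since $L=O(\log n)$ and $|X|\le n$, the hypothesis and~(\ref{eqn:m}) give
  \begin{equation}\label{eqn:small}
    \frac{\lambda L|X|^2|V|u^3}{m^2}=O\big((\log n)^{-1/6}\big),\qquad
    \frac{L|X|^2|V|^2u^4\log n}{m^3}=O\big((\log n)^{-4/3}\big).
  \end{equation}
  The first of these implies $z\ge2L|X|/D$.

  We check the hypothesis of Lemma~\ref{lem:kw} for~$\Gamma_x$. Let
  $S\subset C^0_x$ with $|S|>z$. For each non-neighbour $y\in X$ of~$x$, let
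  $s_y$ be the number of $v\in S$ with $y\in W_v$. Then
  $\sum_ys_y\ge D|S|\ge2L|X|$. These $s_y$ vertices lie in $I(y)$, so by
  Definition~\ref{defn:adm}(ii) and Tur\'an's theorem they include at least
  $s_y^2/(2L)-s_y/2$ non-adjacent pairs. Each such pair is an edge
  of~$\Gamma_x$, and it is counted for fewer than $\mu$ vertices~$y$. By the
  Cauchy--Schwarz inequality, $S$ spans at least $D^2|S|^2/(4L\mu|X|)$ edges.
  So we may take $\rho=D^2/(2L\mu|X|)$.

  By concavity, $\sum_x\log(1+|M(x)|/z)\le|X|u$. Hence,
  using~(\ref{eqn:thresholds}) and~(\ref{eqn:small}),
  $$
  |T|\le|X|+\frac{|X|u}{\rho}
  \le n+\frac{2\lambda L|X|^2|V|u^2}{\eps^2m}
  +\frac{2L|X|^2|V|^2u^3\log n}{\eps^3m^2}\le\frac{\eps m}{u}\,.
  $$
  Also $|W|\le4D|V|\le8\eps m/u$, and $|P|\le m/\mu$.

  The subsets of $M$ of size at most $s$ have weight at most
  $e^{us}(1+\lambda e^{-u})^{|M|}\le e^{us+\eps m}$. So the possible sets $W$
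  have weight at most $e^{9\eps m}$, and the possible sets $T$ have weight at
  most $e^{2\eps m}$. There are at most $n^{2m/\mu}\le e^{2\eps m}$ choices
  for~$P$. By Fact~\ref{fact}(c) there are at most $n^{2n}\le e^{\eps m}$
  choices for the cliques~$Q_v$. Finally, by~(\ref{eqn:C}),
  $$
  \lambda|C|\le\lambda|V|\omega(X)+4\lambda Dm/\mu+\lambda z|X|
  \le\lambda|V|\omega(X)+5\eps m\,.
  $$
  Multiplying these bounds proves the lemma.
\end{proof}

\subsection{Light vertices}\label{subsec:light}

If $\kappa\ge(\log n)^3$ we can apply Lemma~\ref{lem:run} with
$M=A\times B$. Nearer the threshold we must first make $u$ smaller. Call a
vertex \emph{light} if its degree in $G_A\cup G_B$ is at most
$\Delta=2(m/n)(\log n)^3$, and \emph{heavy} otherwise. There are at most
$n/(\log n)^3$ heavy vertices. The next lemma uses a cruder form of the same
algorithm, and it is the source of the term $(n\log n)^{4/3}$.

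\begin{lem}\label{lem:light}
  Suppose that $\kappa<(\log n)^3$ and that $V$ and $X$ consist of light
  vertices. There is a family of at most $e^{\eps m}$ sets
  $M\subset V\times X$, each of size at most $n^{5/3}(\log n)^8$, such that
  every admissible $I\subset V\times X$ lies in one of them.
\end{lem}

\begin{proof}
  Let $D_1=\lceil(n\log n)^{1/3}\rceil$. Pass once through the edges of~$I$,
  starting with $J=\emptyset$. Add $vx$ to $J$ if $|J(v)|<D_1$, $x$ has no
  neighbour in $J(v)$, and $v$ has no neighbour in~$J(x)$. All the sets
  $J(v)$ and $J(x)$ are then independent, so $J$ has no 4-cycle, by
  Definition~\ref{defn:adm}(i).

  Let $M_1$ be the set of pairs $vx\in V\times X$ such that $x$ has a
  neighbour in $J(v)$ or $v$ has a neighbour in~$J(x)$. Then
  $|M_1|\le2nD_1\Delta$. For $x\in X$, let $C^0_x$ be the set of $v$ with
  $|J(v)|=D_1$ and $vx\notin J\cup M_1$. Every edge $vx$ of $I$ outside
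  $J\cup M_1$ has $v\in C^0_x$.

  Join two vertices of $C^0_x$ if they have a common neighbour $y$ in~$J$.
  Two such vertices are non-adjacent, and $y$ is a non-neighbour of~$x$, so
  $I(x)\cap C^0_x$ is independent in this graph. Since $J$ has no 4-cycle, a
  set $S\subset C^0_x$ with $|S|>2n/D_1$ spans
  $\sum_y\binom{|J(y)\cap S|}2\ge D_1^2|S|^2/(4n)$ edges.
  Lemma~\ref{lem:kw}, with $\rho=D_1^2/(2n)$ and $z=2n/D_1$, gives sets $T_x$
  and $C_x$ with $|T_x|\le1+2n(\log n)/D_1^2\le3D_1$.

  Let $M$ be the union of $J$, $M_1$ and the sets
  $(T_x\cup C_x)\times\{x\}$. Then $I\subset M$. As
  $\Delta\le2n^{1/3}(\log n)^{22/3}$, we have $|M|\le n^{5/3}(\log n)^8$. The
  set $M$ is determined by $J$ and the sets~$T_x$, for which there are at
  most $n^{8nD_1}\le\exp(9(n\log n)^{4/3})\le e^{\eps m}$ choices.
\end{proof}

\begin{lem}\label{lem:bip}
  Let $E_0\subset A\times B$. As $G$ ranges over the extensions
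  containing~$E_0$, the sets of crossing edges outside $E_0$ have weight at
  most
  $$
  \exp\big(\lambda|A|\omega(G_B)+\lambda|B|\omega(G_A)+130\eps m\big).
  $$
\end{lem}

\begin{proof}
  By Lemma~\ref{lem:forced} and symmetry, it suffices to show that the sets
  $I\subset A\times B$ admissible towards $B$ have weight at most
  $\exp(\lambda|A|\omega(G_B)+62\eps m)$. If $\kappa\ge(\log n)^3$, this
  follows from Lemma~\ref{lem:run}, since $u\le\log n$. Otherwise divide $I$
  into three admissible parts $I\cap(V\times X)$, as follows.

  In the first part, $V=A$ and $X$ is the set of heavy vertices of~$B$. In
  the second, $V$ is the set of heavy vertices of $A$ and $X$ is the set of
  light vertices of~$B$. In both cases $|V||X|\le n^2/(\log n)^3$, so
  Lemma~\ref{lem:run} applies with $M=V\times X$. In the third part, $V$ and
  $X$ are the sets of light vertices of $A$ and~$B$. Here we sum over the
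  sets $M$ of Lemma~\ref{lem:light}. By~(\ref{eqn:m}) we have
  $\lambda/m\le n^{-5/3}$, so $u=O(\log\log n)$, and Lemma~\ref{lem:run}
  applies again.

  In the last two parts $\omega(X)\le\Delta+1$, and
  $2\lambda n(\Delta+1)=n^{1+o(1)}\le\eps m$. The product of the three bounds
  is therefore as required.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:weight}}

We may assume that $\eps<1$ and $k\le\sqrt{2m}+1$. We use induction on~$n$.
The sum is at most $2^{n^2}$, so by choosing $c$ large we may assume that $n$
is large in terms of~$\eps$.

Let $k'=k/2+\sqrt{2k\log n}$. Every graph $G$ in the sum has a partition
$[n]=A\cup B$ such that
$$
0.4n\le|A|\le0.6n,\qquad\omega(G[A]),\ \omega(G[B])\le k',\qquad
e(G[A])+e(G[B])\le0.6m\,.
$$
Indeed, a random partition has the first two properties with probability
$1-o(1)$, by Hoeffding's inequality and Fact~\ref{fact}(c). It has the third
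with probability at least $1/6$, by Markov's inequality.

Fix the partition and the numbers $e(G[A])$ and $e(G[B])$; there are at most
$2^nn^4$ choices. By induction, the two sides together contribute to the sum
a factor at most
$$
\exp\Big(\lambda nk'+0.6\eps m+0.6\eps\frac{\lambda^2n^2}{\log n}
+0.81c\,(n\log n)^{4/3}\Big),
$$
because $0.4^2+0.6^2<0.6$ and $0.4^{4/3}+0.6^{4/3}<0.81$. Given the two
sides, apply Lemma~\ref{lem:bip} with $\eps'=\eps/650$ in place of $\eps$,
and with
$$
m'=m+\lambda^2n^2/\log n+(9/\eps')(n\log n)^{4/3}
$$
in place of~$m$. The crossing edges contribute a factor at most
$\exp(\lambda nk'+\eps m'/5)$. By Young's inequality,
$$
2\lambda nk'-\lambda nk\le n\sqrt{2k\log n}\le2n(m^{1/4}+1)\sqrt{\log n}
\le\eps m/5+O_\eps\big((n\log n)^{4/3}\big).
$$
The logarithm of the sum is thus at most
$$
\lambda nk+\eps m+\eps\lambda^2n^2/\log n
+\big(0.81c+O_\eps(1)\big)(n\log n)^{4/3},
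$$
where the implied constant does not depend on~$c$. This completes the
induction if $c$ is large enough.\qed

\section{Split graphs}\label{sec:split}

Let $s(n,m)$ be the number of split graphs in $\F(n,m)$. For $0<\lambda<1$
put
$$
\beta=\log(1/\lambda),\qquad\ell=\lambda n/\beta,\qquad
F=\lambda n\ell=\beta\ell^2,\qquad p=\lambda/(1+\lambda)\,.
$$
Note that $F$ increases with~$\lambda$. The weight of the split graphs,
counted together with a choice of partition, is
$$
S=\sum_kS_k\,,\qquad\mbox{where}\qquad
S_k=\binom nk\lambda^{\binom k2}(1+\lambda)^{k(n-k)}\,.
$$
The largest terms have $k$ close to~$\ell$, and they come from graphs with
about $F$ edges.

\subsection{Below the threshold}

We start with part~(a), which does not need the algorithm. Sparse graphs with
no 4-cycle were already used as rivals to split graphs in~\cite{MSS}; the new
point is to use both at once. Kohayakawa, Kreuter and Steger~\cite{KKS} (see
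also~\cite[\S1.4]{MS}) proved that, if $2\le\alpha\le N^{1/9}$, then with
probability tending to~1 the largest subgraph of the random graph
$G(N,\alpha N^{-2/3})$ with no 4-cycle has
$\Theta(N^{4/3}(\log\alpha)^{1/3})$ edges.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
  Let $N=\lfloor n/2\rfloor$ and $q=N^{-5/9}$. By the result just quoted
  there is a constant $a>0$ such that, with probability at least $1/2$,
  $G(N,q)$ has a subgraph with no 4-cycle and
  $m_0=\lfloor an^{4/3}(\log n)^{1/3}\rfloor$ edges. Let
  $j=\min\{m_0,\lfloor m/2\rfloor\}$. Taking expectations, we see that at
  least $q^{-j}/2$ graphs on $[N]$ have $j$ edges and no 4-cycle.

  Choose $\lambda$ so that $F=m$. Then $n^{-1/2}\le\lambda\le n^{-1/4}$.
  Since $\lambda nk-\beta\binom k2\le F$ for every~$k$, we have
  $s(n,m)\le\lambda^{-m}S\le e^{2m}\lambda^{-m}$.

  On the other $n-N$ vertices fix a clique of order $k=\lceil\ell\rceil$, so
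  that $\beta\binom k2\le m$. At least $\ell n/3=m/(3\lambda)$ pairs join
  this clique to the rest of these vertices. Choosing $r=m-j-\binom k2$ of
  them gives at least $(3\lambda)^{-r}\ge(3e)^{-m}\lambda^{j-m}$ split graphs
  with $m-j$ edges. The disjoint union of a split graph and a graph with no
  4-cycle has no induced 4-cycle. Hence
  $$
  |\F(n,m)|/s(n,m)\ge(\lambda/q)^je^{-5m}\ge n^{j/20}e^{-5m}\ge e^m\,,
  $$
  provided that $c_1\le a/121$.
\end{proof}

\subsection{Above the threshold}

We first prove a weighted form of part~(b). As is customary (see for
example~\cite{BMSW}), we find the approximate structure and then remove the
imperfections.

\begin{prop}\label{prop:nonsplit}
  There are constants $\lambda_0,c_0>0$ such that, if $n$ is large,
  $\lambda\le\lambda_0$ and $F\ge c_0(n\log n)^{4/3}$, then the non-split
  graphs on $[n]$ with no induced 4-cycle and at most $2F$ edges have weight
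  at most $\exp(-n^{1/4})\,S$.
\end{prop}

Let $\eta=1/2000$ and $\eps=\eta^2/100$. Take $\lambda_0$ sufficiently small
and $c_0\ge4+c(\eps)/\eps$, with $c(\eps)$ as in Theorem~\ref{thm:weight}. By
considering the cases $\lambda\le n^{-1/4}$ and $\lambda>n^{-1/4}$
separately, we obtain
\begin{equation}\label{eqn:lambda}
  \lambda^3n\ge(\log n)^{7/2},\qquad\mbox{and so}\qquad
  \beta\le\log n\quad\mbox{and}\quad\lambda^2n^2/\log n\le F\,.
\end{equation}
We shall show that several classes of graphs each have weight
$o(\exp(-n^{1/4})S)$. All graphs considered have no induced 4-cycle and at
most $2F$ edges.

\begin{lem}\label{lem:stab}
  The graphs with a maximum clique $K$ such that either
  $\big||K|-\ell\big|\ge\eta\ell$ or $\omega(G-K)\ge\eta\ell$ have weight at
  most $e^{-\eta^2F/4}S$.
\end{lem}

\begin{proof}
  Fix $K$ and a maximum clique $K'$ of $G-K$, of orders $k$ and~$k'$. There
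  are at most $4^n$ choices. Apply Theorem~\ref{thm:weight}, with $E_0$ the
  set of pairs inside $K$ or inside~$K'$. The logarithm of the weight of the
  corresponding graphs is at most
  $$
  \lambda nk-\beta\binom k2-\beta\binom{k'}2+4\eps F
  \le\frac F2-\frac\beta2(k-\ell)^2-\frac\beta2k'^2+4\eps F+n\log n\,.
  $$
  On the other hand, $\log S\ge\log S_{\lfloor\ell\rfloor}\ge F/2-\eps F$.
  Since $\beta\ell^2=F$, the lemma follows.
\end{proof}

From now on we fix a maximum clique~$K$, of order~$k$, and assume that
$|k-\ell|<\eta\ell$ and $\omega(G-K)<\eta\ell$. Let $d=pk$. Then
$0.9F/n\le d\le1.1F/n$, and $(\log n)/p=o(d)$ by~(\ref{eqn:lambda}). For
$v\notin K$ write $K_v=N(v)\cap K$. Put
$$
U=\{v\notin K:|K_v|\ge0.9k\},\qquad h=|U|,\qquad K^+=K\cup U,\qquad
R=[n]\setminus K^+.
$$
Counting edges gives $h\le3\lambda n$. Consider a vertex that has at least
$0.8k$ neighbours in~$K$. The possible sets of edges joining it to $K^+$ have
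weight at most
\begin{equation}\label{eqn:large}
  2^k\lambda^{0.8k}(1+\lambda)^h\le n^{-1}e^{-\lambda n/2},
\end{equation}
because $\beta k\ge(1-\eta)\lambda n$ and $\lambda_0$ is small.

If instead $v\in R$ and $|K_v|<0.8k$, then $N(v)\cap K^+$ is a clique. This
is because two non-adjacent vertices of $K^+$ have at least $0.8k$ common
neighbours in~$K$, and by Fact~\ref{fact}(a) any other common neighbour is
adjacent to all of them. Let $\zeta=\sum_Q\lambda^{|Q|}$, summed over all
cliques $Q\subset K^+$ including the empty one. Then
$\zeta\ge(1+\lambda)^k$.

\begin{lem}\label{lem:R}
  Given $K$, $U$ and $G[K^+]$, the possible sets of edges meeting $R$ have
  weight at most $2\zeta^{|R|}$. Those for which $R$ is not independent have
  weight at most $e^{-d/60}\zeta^{|R|}$.
\end{lem}

\begin{proof}
  Call $v\in R$ \emph{normal} if $d/2\le|K_v|<0.8k$, and \emph{low} if
  $|K_v|<d/4$. Let $Y$ be the set of vertices of $R$ that are not normal or
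  that have a non-low neighbour in~$R$. Then $R\setminus Y$ is independent,
  and all its neighbours in $R$ are low. The edges from $R\setminus Y$ to
  $K^+$ have weight at most $\zeta^{|R\setminus Y|}$. It therefore suffices
  to show, for each $t\ge1$, that the choices of a set $Y$ of size~$t$,
  together with the edges meeting it, have weight at most
  $(1+\lambda)^{kt}e^{-dt/50}$.

  Each normal $v\in Y$ has a non-low neighbour in~$R$; choose one and call it
  the \emph{partner} of~$v$. The partner lies in~$Y$, because $v$ is not low.
  By taking a random half of~$Y$, we find a set $Y'$, consisting of at least
  a quarter of the normal vertices of~$Y$, whose members have their partners
  outside~$Y'$. We specify $Y$, $Y'$, the partners of the members of~$Y'$,
  and which vertices of $Y$ have $|K_v|<d/2$ or $|K_v|\ge0.8k$. There are at
  most $(2n^2)^t$ choices. Now we count the edges, in three groups.

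  \emph{Edges from $Y$ to $R\setminus Y$.} Let $w$ be low. Two neighbours
  $v,v'\in R\setminus Y$ of $w$ are non-adjacent, so
  $K_v\cap K_{v'}\subset K_w$ by Fact~\ref{fact}(a). Thus the sets
  $K_v\setminus K_w$ are disjoint, and each has more than $d/4$ elements. So
  $w$ has at most $4/p$ neighbours in $R\setminus Y$. In all there are at
  most $n^{4t/p}$ choices for these edges.

  \emph{Edges inside $Y$.} We may suppose that $t\ge2$. Apply
  Theorem~\ref{thm:weight}, with $2\lambda$ in place of~$\lambda$, to the
  graphs on $Y$ with $j$ edges, and sum over~$j$. Using~(\ref{eqn:lambda})
  and the choice of~$c_0$, we find that the weight is at most
  $$
  \sum_{j\ge0}2^{-j}\exp\Big(2\lambda t\eta\ell+\eps j
  +4\eps\frac{\lambda^2t^2}{\log t}+c(\eps)(t\log t)^{4/3}\Big)
  \le3e^{(2\eta+5\eps)tF/n}\le e^{6\eta dt}.
  $$

  \emph{Edges from $Y$ to $K^+$.} We take the vertices one at a time, with
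  those of $Y'$ last. A vertex with $|K_v|\ge0.8k$ contributes at most
  $1\le(1+\lambda)^ke^{-d}$, by~(\ref{eqn:large}). For any other vertex,
  $N(v)\cap U$ is a clique, so by Fact~\ref{fact}(c) its edges to $U$ have
  weight at most $n^2(1+\lambda)^{\eta\ell}\le e^{2\eta d}$. Its edges to $K$
  have weight $(1+\lambda)^k$ times the probability that a $p$-random subset
  of $K$ is a possible value of~$K_v$. If $|K_v|<d/2$, this probability is at
  most $e^{-d/8}$, by Chernoff's bound. If $v\in Y'$ has partner~$w$, then
  $K_w$ is already known and $d/4\le|K_w|<0.9k$. By Fact~\ref{fact}(b) the
  probability is then at most $(1-p)^{0.1k}+p^{d/4}\le2e^{-d/10}$. So at
  least $t/4$ vertices each gain a factor $2e^{-d/10}$.

  The product of all these bounds is at most
  $(1+\lambda)^{kt}\exp\big(t(-d/40+8\eta d+o(d))\big)$, which is small
  enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonsplit}]
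  By Lemma~\ref{lem:stab} we need consider only the graphs just discussed. If
  $U=\emptyset$, then $\zeta=(1+\lambda)^k$, and $G$ is split unless $R$
  contains an edge. By Lemma~\ref{lem:R} the non-split graphs with
  $U=\emptyset$ have weight at most $e^{-d/60}S$, and $d\ge n^{1/3}$.

  For $U\ne\emptyset$ we must bound the sum of
  $2\lambda^{e(G[K^+])}\zeta^{|R|}$ over $K$, $U$ and $G[K^+]$. Let
  $h_0=10(\log n)/\lambda$, and suppose first that $h\ge h_0$. As $K$ is a
  maximum clique, Fact~\ref{fact}(c) gives $\zeta\le n^2(1+\lambda)^k$.
  By~(\ref{eqn:large}), the choice of a vertex of $U$ and of its edges to
  $K^+$ contributes at most $e^{-\lambda n/2}$. The total is at most
  $$
  2n^{2n}\sum_{h\ge h_0}e^{-h\lambda n/2}\,S\le n^{-n}S\,.
  $$

  Suppose now that $1\le h<h_0$. For $v\in U$ let $j_v=k-|K_v|$, so that
  $j_v\ge1$. Let $U_2=\{v\in U:j_v\ge2h_0\}$ and $U_1=U\setminus U_2$. Put
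  $h_i=|U_i|$ and $k_1=k+h_1$, and define $\zeta_1$ like $\zeta$ but for the
  set $K\cup U_1$. The cliques meeting $U_2$ have weight at most
  $n(1+\lambda)^{k-h_0}\le n^{-4}\zeta_1$. Hence
  $\zeta^{|R|}\le2\zeta_1^{n-k_1}$. Each vertex of $U_2$, with its edges,
  again contributes at most $e^{-\lambda n/2}$.

  To estimate $\zeta_1$, let $Z$ be the number of vertices of $U_1$ that have
  a non-neighbour in a $p$-random subset of~$K$. Since $0\le Z\le h_0$ and
  $(1-p)^{h_0}\le1/2$, convexity gives
  $$
  \zeta_1(1+\lambda)^{-k_1}\le\mathbb E(1-p)^Z\le1-\frac{\mathbb EZ}{2h_0}\,.
  $$
  For $v\in U_1$ we have $p\le pj_v\le20\log n$, and so
  $$
  \mathbb EZ\ge\sum_{v\in U_1}\frac12\min\{1,pj_v\}
  \ge\frac p4\sum_{v\in U_1}\Big(1+\frac{j_v}{20\log n}\Big).
  $$
  Put $\theta=np/(16h_0)\ge\lambda^2n/(200\log n)$. As $n-k_1\ge n/2$, we
  obtain
  $$
  \zeta_1^{n-k_1}\le(1+\lambda)^{k_1(n-k_1)}
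  \prod_{v\in U_1}\exp\Big(-\theta-\frac{\theta j_v}{20\log n}\Big).
  $$

  We compare with the term $S_{k_1}$, regarding $K\cup U_1$ as its clique.
  Each missing edge multiplies the weight by $1/\lambda$. For each vertex of
  $U_1$ there are at most $n$ choices within $K\cup U_1$, and its missing
  edges inside $U_1$ contribute at most $(1+1/\lambda)^{h_0}\le n^{h_0}$.
  Including its missing edges to~$K$, the vertex contributes at most
  $$
  n^{1+h_0}e^{-\theta}\sum_{j\ge1}\Big(\frac n\lambda\Big)^j
  \exp\Big(-\frac{\theta j}{20\log n}\Big)\le e^{-\theta/2}.
  $$
  Here we used~(\ref{eqn:lambda}), which gives $\theta\ge n^{1/3}$ and
  $h_0\log n=o(\theta)$. Summing over $k$, $h_1$ and~$h_2$, we find that the
  graphs with $1\le h<h_0$ have weight at most
  $$
  4S\sum_{h_1+h_2\ge1}e^{-h_1\theta/2-h_2\lambda n/2}
  =O\big(e^{-\theta/2}S\big).
  $$
  This proves the proposition.
\end{proof}

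\subsection{A fixed number of edges}

It remains to choose $\lambda$ so that the graphs with exactly $m$ edges
account for a fair share of~$S$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
  Consider the interval of values of $\lambda$ on which $2m/3\le F\le2m$. If
  $c_2$ is large and $\delta$ is small, then Proposition~\ref{prop:nonsplit}
  applies throughout this interval. The ratio
  $$
  \frac{S_{k+1}}{S_k}=\frac{n-k}{k+1}\,\lambda^k(1+\lambda)^{n-2k-1}
  $$
  is strictly decreasing in~$k$. It exceeds 1 for $k\le0.99\ell$ and is less
  than 1 for $k\ge1.01\ell$. So $S_k$ is maximised at one value of $k$ or at
  two consecutive values. For these values the mean number of edges,
  $m_k=\binom k2+pk(n-k)$, lies between $0.9F$ and $1.1F$.

  Thus $m_k<m$ at the left end of the interval and $m_k>m$ at the right end.
  By continuity, for some $\lambda$ in the interval there are maximising
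  values $k$ and $k'$, possibly equal, with $m_k\le m\le m_{k'}$. Fix this
  $\lambda$ and this~$k$. Since $|k-k'|\le1$, we have $|m-m_k|\le2\lambda n$.

  The part of $S_k$ that comes from graphs with $m$ edges is $S_k$ times the
  probability that a binomial variable, with parameters $k(n-k)$ and~$p$,
  equals $m-\binom k2$. This variable has mean of order~$F$, and its mode has
  probability at least~$n^{-2}$. Within distance $2\lambda n+1$ of the mean,
  consecutive probabilities have ratio $1+O(\lambda n/F)$. So the probability
  in question is at least
  $$
  n^{-2}\exp\big(-O(\lambda^2n^2/F)\big)=n^{-2}e^{-O(\beta)}\ge n^{-O(1)}.
  $$
  A split graph has at most $n^2$ partitions into a clique of order $k$ and
  an independent set, because two such cliques differ by the exchange of at
  most one vertex. As $S\le(n+1)S_k$, it follows that
  $\lambda^ms(n,m)\ge n^{-O(1)}S$. Proposition~\ref{prop:nonsplit} now shows
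  that the number of non-split members of $\F(n,m)$ is at most
  $$
  \lambda^{-m}\exp(-n^{1/4})\,S\le n^{O(1)}\exp(-n^{1/4})\,s(n,m)
  \le\exp(-n^{1/5})\,s(n,m),
  $$
  as claimed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMS} J.~Balogh, R.~Morris and W.~Samotij, Independent sets in
  hypergraphs, \emph{J. Amer. Math. Soc.} \textbf{28} (2015), 669--709.

\bibitem{BMSW} J.~Balogh, R.~Morris, W.~Samotij and L.~Warnke, The typical
  structure of sparse $K_{r+1}$-free graphs, \emph{Trans. Amer. Math. Soc.}
  \textbf{368} (2016), 6439--6485.

\bibitem{F} M.~Farber, On diameters and radii of bridged graphs,
  \emph{Discrete Math.} \textbf{73} (1989), 249--260.

\bibitem{KW} D.~J.~Kleitman and K.~J.~Winston, On the number of graphs
  without 4-cycles, \emph{Discrete Math.} \textbf{41} (1982), 167--172.

\bibitem{KKS} Y.~Kohayakawa, B.~Kreuter and A.~Steger, An extremal problem
  for random graphs and the number of graphs with large even-girth,
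  \emph{Combinatorica} \textbf{18} (1998), 101--120.

\bibitem{MSS} R.~Morris, W.~Samotij and D.~Saxton, An asymmetric container
  lemma and the structure of graphs with no induced 4-cycle, \emph{J. Eur.
    Math. Soc.} \textbf{26} (2024), 1655--1711.

\bibitem{MS} R.~Morris and D.~Saxton, The number of $C_{2\ell}$-free graphs,
  \emph{Adv. Math.} \textbf{298} (2016), 534--580.

\bibitem{PS} H.~J.~Pr\"omel and A.~Steger, Excluding induced subgraphs:
  quadrilaterals, \emph{Random Structures Algorithms} \textbf{2} (1991),
  55--71.

\bibitem{ST1} D.~Saxton and A.~Thomason, Hypergraph containers,
  \emph{Invent. Math.} \textbf{201} (2015), 925--992.

\bibitem{ST2} D.~Saxton and A.~Thomason, Online containers for hypergraphs,
  with applications to linear equations, \emph{J. Combin. Theory Ser. B}
  \textbf{121} (2016), 248--283.

\bibitem{Y} T.~Yang, The number of $C_4$-free graphs, arXiv:2610.39595
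  (2026).

\end{thebibliography}

\end{document}
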